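\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\cX{\mathcal{X}}
\def\bu{\mathbf{u}}
\def\be{\mathbf{e}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}

\begin{document}

\title{A short proof of the mixed Poisson limit near the front in branching Brownian motion with compactly supported branching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a supercritical branching Brownian motion in $\R^d$ with continuous, compactly supported rates of branching and killing. Hebbar and Koralov proved that the number of particles in a bounded window at the front has a mixed Poisson limit, in law and in the sense of all moments, and that a law of large numbers holds in every $L^p$ behind the front. We give a short, self-contained proof of their theorem that does not use the global asymptotics of the fundamental solution. An elementary estimate shows that the first moment converges in an exponentially weighted norm. In this norm, the recursion for the higher moments is given by a bounded bilinear map, so they converge by continuity. Different test functions then yield the Poisson limit, the moments of the martingale limit, and the convergence in $L^p$.
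\end{abstract}

\section{Introduction}

Let particles move in $\R^d$, $d\ge1$, as independent Brownian motions. While at $x$, a particle is replaced by two particles at rate $\alpha(x)$ and dies at rate $\beta(x)$. Offspring begin where their parent split and follow the same rules independently. The rates are continuous and non-negative, they vanish outside a compact set $\cD$, and $\alpha\not\equiv0$. Put $v=\alpha-\beta$.

Write $\P_x$ and $\E_x$ for the law and the expectation of the process started from one particle at $x$. If $X^{(i)}_t$ are the positions of the particles at time $t$, set $Z_t(f)=\sum_i f(X_t^{(i)})$. The mean of $Z_t(f)$ evolves under the self-adjoint operator
\[
\cL=\tfrac12\Delta+v
\]
on $L^2(\R^d)$, whose essential spectrum is $(-\infty,0]$. We assume supercriticality: the top $\lambda_0$ of the spectrum is positive. Then $\lambda_0$ is a simple isolated eigenvalue with a continuous, strictly positive eigenfunction $\psi$ (see \cite[Chapter XIII]{RS}), which we take to have unit $L^2$ norm. The limit of the non-negative martingale
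\[
W_t=e^{-\lambda_0t}Z_t(\psi)
\]
is denoted by $W_\infty$.

The population spreads at speed $\sqrt{\lambda_0/2}$. Inside the resulting front, the normalized number of particles in a window converges together with its moments. This was shown by Koralov \cite{K} for a fixed window and by Koralov and Molchanov \cite{KM} for a window that moves at a smaller speed than the front.

At the front itself, a constant branching rate leads to a decorated Poisson process \cite{ABBS,ABK}, whereas localized branching produces no decorations. In the localized case, the limit law of the maximal displacement was found by Lalley and Sellke \cite{LS} and Bocharov and Harris \cite{BH} for $d=1$, and by Nishimori and Shiozawa \cite{NS} for all $d$. Mixed Poisson limits were obtained by Bocharov \cite{Boc} for a point catalyst on the line and by Nishimori \cite{Nis} for sectors of annuli in dimensions one and two. Hebbar and Koralov \cite{HK} treated bounded windows in all dimensions, with killing and with convergence of all moments.

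The purpose of this paper is to give a simpler proof of the theorem of \cite{HK}, which is stated in full as Theorem~\ref{main} below.

The idea is to give up a little in the exponent. Fix $\lambda$ slightly smaller than $\lambda_0$, and consider a particle that is at $x\in\cD$ at time $r$. After normalization, its expected number of descendants in the window at time $t$ is
\begin{equation}\label{idea}
e^{-\lambda_0r}\psi(x)+o(1)\,e^{-\lambda r},\qquad t\to\infty,
\end{equation}
uniformly in $0\le r\le t$. For large $r$, the error term may far exceed the main term. This does no harm: branchings at time $r$ occur at mean rate $O(e^{\lambda_0r})$, each of the two offspring contributes $O(e^{-\lambda r})$, and $e^{(\lambda_0-2\lambda)r}$ is integrable. As a result, the higher moments depend continuously on the first one in the supremum norm with weight $e^{\lambda r}$, and (\ref{idea}) is all the information that is needed.

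The proof in \cite{HK} rests on the asymptotics of the fundamental solution in three space-time regions, taken from Koralov and Vainberg \cite{KV}. It establishes sharp upper bounds on the factorial moments by one induction and their asymptotics by another, in which the time integral is split and the cone of validity is changed at each step. Further arguments deal with the moments of $W_\infty$ and, through a mixed second moment and uniform integrability, with the $L^p$ convergence. Here the input from \cite{KV} is replaced by the elementary Lemmas~\ref{ground} and~\ref{linear}, and all the limits of moments come from Lemma~\ref{transfer}.

Several ingredients are borrowed. The moment recursion and the functions $G_k$ below are those of \cite{K,KM,HK}; for the use of moments in laws of large numbers, see also \cite{DEH}. A pointwise form of Lemma~\ref{linear} was obtained by resolvent methods in \cite[Lemma 3.3]{KM2}. Our proof of that lemma combines Duhamel's formula with the spectral gap, as in \cite[Section 3]{NS} and \cite{Nis}, but uses one exponential majorant in place of Gaussian tail computations. Working with a weight whose exponent lies in a spectral gap is familiar from the Lyapunov--Perron construction of invariant manifolds. Our contribution is the observation that this non-sharp estimate implies the whole theorem by a single continuity argument.

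Section~\ref{results} contains the statements. The moment equations and the linear estimates are derived in Section~\ref{equations}. Section~\ref{asymptotics} gives the continuity argument, and Section~\ref{proofs} deduces the results from it.

\section{Main results}\label{results}

Set $\mu=\sqrt{2\lambda_0}$ and $P_t=e^{t\cL}$. We write $\dot y=y/|y|$, $U_y=U+y$, and $\chi_A$ for the indicator of $A$. We also use the falling factorials $(z)_k=z(z-1)\cdots(z-k+1)$ and the Stirling numbers of the second kind $S(k,j)$, which satisfy
\begin{equation}\label{stirling}
z^k=\sum_{j=1}^kS(k,j)\,(z)_j,\qquad k\ge1.
\end{equation}
By Lemma~\ref{ground} below, there is a positive continuous function $C_\psi$ on the unit sphere such that
\begin{equation}\label{psi}
\psi(y)=C_\psi(\dot y)\,|y|^{\frac{1-d}2}e^{-\mu|y|}\big(1+O(|y|^{-1})\big),\qquad |y|\to\infty.
\end{equation}

Let $U\subset\R^d$ be bounded, open and nonempty, and let $|\bu|=1$. The window at time $t\ge1$ is $U_{y(t)}$, where
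\[
y(t)=(a(t)-b(t))\,\bu,\qquad a(t)=\frac{\mu t}{2}-\frac{d-1}{2\mu}\ln t,
\]
and $b(t)$ measures the depth behind the front. The particle count and its normalized version are
\[
n_t=Z_t(\chi_{U_{y(t)}}),\qquad \eta^x(t)=\frac{n_t}{\E_xn_t}.
\]
The limits are expressed through the constants
\[
\kappa_{b,\bu}=C_\psi(\bu)\Big(\frac{\lambda_0}2\Big)^{\frac{1-d}4}e^{\mu b}\int_Ue^{-\mu\langle\bu,w\rangle}\,dw
\]
and the functions $G_1=\psi$,
\begin{equation}\label{Gk}
G_k(x)=\sum_{i=1}^{k-1}\binom ki\int_0^\infty e^{-k\lambda_0s}P_s[\alpha\,G_iG_{k-i}](x)\,ds,\qquad k\ge2 .
\end{equation}

\begin{proposition}[{\cite[Proposition 2.1]{HK}}]\label{mart}
For all $x\in\R^d$ and $k\ge1$, the martingale $W_t$ converges to $W_\infty$ in $L^k(\P_x)$, and $\E_xW_\infty^k=G_k(x)$. There is a constant $B$, independent of $k$ and $x$, such that $G_k(x)\le k!\,B^k$.
\end{proposition}

\begin{theorem}[{\cite[Theorem 2.2]{HK}}]\label{main}
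Let $\Gamma$ be a compact subset of $\R^d$.

(i) Assume that $b(t)\to b\in\R$, and write $\kappa=\kappa_{b,\bu}$. For every $k\ge1$, uniformly in $x\in\Gamma$,
\begin{gather}
\lim_{t\to\infty}\E_x(n_t)_k=\kappa^kG_k(x),\label{fact}\\
\lim_{t\to\infty}\E_x\eta^x(t)^k=\frac1{\psi^k(x)}\sum_{j=1}^kS(k,j)\,\kappa^{j-k}G_j(x).\label{front}
\end{gather}
Let $N$ be conditionally Poisson with mean $\kappa W_\infty$, given $W_\infty$. Under each $\P_x$, $x\in\R^d$, we have $n_t\to N$ and $\eta^x(t)\to N/(\kappa\psi(x))$ in distribution. The $k$-th moments of these limits are $\sum_{j=1}^kS(k,j)\kappa^jG_j(x)$ and the right-hand side of (\ref{front}), respectively.

(ii) Assume that $b(t)\to\infty$ and $0\le b(t)\le a(t)$. For every $k\ge1$, uniformly in $x\in\Gamma$,
\begin{equation}\label{inside}
\lim_{t\to\infty}\E_x\eta^x(t)^k=\frac{G_k(x)}{\psi^k(x)}.
\end{equation}
For all $x\in\R^d$ and $p<\infty$, we have $\eta^x(t)\to W_\infty/\psi(x)$ in $L^p(\P_x)$, and therefore in probability.
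\end{theorem}

\begin{remark}[The constant $C_\psi$]\label{constant}
The proof of Lemma~\ref{ground} gives the same expression as in \cite{HK}:
\[
C_\psi(\bu)=c_d\int_{\cD}e^{\mu\langle\bu,z\rangle}v(z)\psi(z)\,dz,\qquad c_d=(2\pi)^{\frac{1-d}2}\mu^{\frac{d-3}2}.
\]
\end{remark}

\section{Moment equations and the semigroup}\label{equations}

From now on we enlarge $\Gamma$ so that $\cD\subset\Gamma$. The letters $c$ and $C$ denote positive constants that may depend on $\alpha$, $\beta$, $U$ and $\Gamma$.

Let $H_t=e^{t\Delta/2}$ be the heat semigroup. By the Feynman--Kac formula, $P_t$ acts on bounded Borel functions, preserves positivity, and satisfies $|P_tf|\le e^{t\|v\|_\infty}H_t|f|$. In particular, $P_1$ is bounded from $L^2$ to $L^\infty$. Since $P_t\psi=e^{\lambda_0t}\psi$, the function $\psi$ is bounded.

\subsection{Moment equations}

Ordinary and factorial moments can be treated together. Let $(q_k)_{k\ge0}$ be either the sequence $q_k(z)=z^k$ or the sequence $q_k(z)=(z)_k$. In both cases $q_0=1$, $q_1(z)=z$, $q_k(0)=0$ for $k\ge1$, and
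\begin{equation}\label{binom}
q_k(z+z')=\sum_{i=0}^k\binom ki q_i(z)\,q_{k-i}(z').
\end{equation}

\begin{lemma}\label{moments}
Let $f$ be a bounded Borel function, not necessarily positive, and let $u_k(t,x)=\E_xq_k(Z_t(f))$. Then, for $k\ge1$,
\begin{equation}\label{duhamel}
u_k(t,\cdot)=P_t[q_k(f)]+\sum_{i=1}^{k-1}\binom ki\int_0^tP_s\big[\alpha\,u_i(t-s,\cdot)\,u_{k-i}(t-s,\cdot)\big]\,ds .
\end{equation}
\end{lemma}

\begin{proof}
The population size is dominated by a Yule process of rate $\|\alpha\|_\infty$, so $u_k$ is bounded on $[0,T]\times\R^d$ for every $T$. Condition on the first event in the life of the initial particle. If it dies, then $q_k(Z_t(f))=0$. If it splits, then $Z_t(f)$ is a sum of two conditionally independent copies, and (\ref{binom}) applies. Hence $u_k$ solves, in integral form,
\[
\partial_tu_k=\big(\tfrac12\Delta-\alpha-\beta\big)u_k+\alpha\sum_{i=0}^k\binom kiu_iu_{k-i},\qquad u_k(0,\cdot)=q_k(f).
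\]
The summands $i=0$ and $i=k$ contribute $2\alpha u_k$, which turns the linear part into $\cL u_k$. Duhamel's formula now gives (\ref{duhamel}).
\end{proof}

For $k=1$, the lemma says that $\E_xZ_t(f)=P_tf(x)$. With $f=\psi$ and the branching property, this shows that $W_t$ is a martingale.

\subsection{Asymptotics of the ground state and of the semigroup}

The eigenvalue equation $(\lambda_0-\frac12\Delta)\psi=v\psi$ can be written as
\begin{equation}\label{resolvent}
\psi=\int_0^\infty e^{-\lambda_0r}H_r[v\psi]\,dr=g*(v\psi),
\end{equation}
where $g(y)=2(2\pi)^{-d/2}(\mu/|y|)^{d/2-1}K_{d/2-1}(\mu|y|)$ is the Green function of $\lambda_0-\frac12\Delta$. The classical expansion $K_m(z)=\sqrt{\pi/(2z)}\,e^{-z}(1+O(z^{-1}))$, $z\to\infty$, of the Bessel function \cite[\S10.40]{NIST} gives
\begin{equation}\label{green}
g(y)=c_d\,|y|^{\frac{1-d}2}e^{-\mu|y|}\big(1+O(|y|^{-1})\big),\qquad|y|\to\infty .
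\end{equation}
The next lemma is well known. We include the proof for completeness.

\begin{lemma}\label{ground}
The function $C_\psi$ of Remark~\ref{constant} is continuous and positive, and (\ref{psi}) holds.
\end{lemma}

\begin{proof}
Continuity is clear. Since $|y-z|=|y|-\langle\dot y,z\rangle+O(|y|^{-1})$ uniformly in $z\in\cD$, formulas (\ref{resolvent}) and (\ref{green}) yield
\[
\psi(y)=|y|^{\frac{1-d}2}e^{-\mu|y|}\big(C_\psi(\dot y)+O(|y|^{-1})\big).
\]
Take a ball centered at the origin that contains $\cD$, and choose $c>0$ so that $\psi\ge cg$ on its boundary. Outside the ball, $w=\psi-cg$ satisfies $\frac12\Delta w=\lambda_0w$, so it has no negative minimum there. As $w$ vanishes at infinity, $w\ge0$ outside the ball. Thus $C_\psi\ge c\,c_d>0$, and (\ref{psi}) follows.
\end{proof}

Let $\lambda_1\in[0,\lambda_0)$ be the top of the spectrum of $\cL$ on the orthogonal complement of $\psi$. For the rest of the paper, fix $\lambda$ and $\nu$ with
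\begin{equation}\label{lambda}
\max(\lambda_1,\lambda_0/2)<\lambda<\lambda_0,\qquad\nu=\sqrt{2\lambda}<\mu .
\end{equation}

\begin{lemma}\label{linear}
For all $s\ge0$, $x\in\Gamma$ and $y\in\R^d$,
\[
\Big|P_s\chi_{U_y}(x)-e^{\lambda_0s}\psi(x)\int_{U_y}\psi\Big|\le Ce^{\lambda s-\nu|y|}.
\]
\end{lemma}

\begin{proof}
Let $\Pi h=\psi\int h\psi$. If $h$ is bounded and supported in $\cD$, then
\begin{equation}\label{gap}
\|(P_\tau-e^{\lambda_0\tau}\Pi)h\|_\infty\le Ce^{\lambda_1\tau}\|h\|_\infty,\qquad\tau\ge0 .
\end{equation}
This is clear for $\tau\le1$. For $\tau>1$, the function on the left is $P_1P_{\tau-1}(h-\Pi h)$, and $\|P_{\tau-1}(h-\Pi h)\|_2\le e^{\lambda_1(\tau-1)}\|h\|_2$ by the spectral theorem.

Put $f=\chi_{U_y}$ and write $y=|y|\be$ with $|\be|=1$. Since $U$ is bounded, $f(w)\le Ce^{\nu\langle\be,w\rangle-\nu|y|}$ for all $w$. The operator $H_r$ multiplies this exponential by $e^{\nu^2r/2}=e^{\lambda r}$. Therefore, with $h_r=vH_rf$,
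\begin{equation}\label{free}
\sup_\Gamma|H_rf|+\|h_r\|_\infty\le Ce^{\lambda r-\nu|y|},\qquad r\ge0 .
\end{equation}
We have
\[
P_sf=H_sf+\int_0^sP_{s-r}h_r\,dr,\qquad\Pi f=\int_0^\infty e^{-\lambda_0r}\,\Pi h_r\,dr .
\]
The first identity is Duhamel's formula. The second follows from (\ref{resolvent}) and the symmetry of $H_r$. Together they give
\[
P_sf-e^{\lambda_0s}\Pi f=H_sf+\int_0^s\big(P_{s-r}-e^{\lambda_0(s-r)}\Pi\big)h_r\,dr-\int_s^\infty e^{\lambda_0(s-r)}\,\Pi h_r\,dr .
\]
By (\ref{gap}) and (\ref{free}), the absolute value of the right-hand side on $\Gamma$ is at most
\[
Ce^{\lambda s-\nu|y|}\Big(1+\int_0^se^{-(\lambda-\lambda_1)(s-r)}\,dr+\int_s^\infty e^{-(\lambda_0-\lambda)(r-s)}\,dr\Big).
\]
Both integrals are bounded in $s$, because $\lambda_1<\lambda<\lambda_0$.
\end{proof}

\section{Asymptotics of the moments}\label{asymptotics}

In this section, $b(t)$ satisfies the assumptions of part (i) or part (ii) of Theorem~\ref{main}. The natural scale for $n_t$ is
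\[
\Phi(t)=e^{\lambda_0t}\int_{U_{y(t)}}\psi(w)\,dw .
\]

\begin{lemma}\label{window}
As $t\to\infty$, $\Phi(t)\to\kappa_{b,\bu}$ in case (i) and $\Phi(t)\to\infty$ in case (ii). In both cases, $e^{\lambda t-\nu|y(t)|}/\Phi(t)\to0$.
\end{lemma}

\begin{proof}
For large $t$, we have $|y(t)|=a(t)-b(t)\le\mu t$ and
\begin{equation}\label{scale}
e^{\lambda_0t-\mu|y(t)|}=t^{\frac{d-1}2}e^{\mu b(t)} .
\end{equation}
In case (i), $(y(t)+w)/t\to\sqrt{\lambda_0/2}\,\bu$ and $|y(t)+w|-|y(t)|\to\langle\bu,w\rangle$, uniformly in $w\in U$. Integrating (\ref{psi}) over the window and using (\ref{scale}), we get $\Phi(t)\to\kappa_{b,\bu}$.

By (\ref{psi}) and the positivity of $\psi$, we have $\psi(w)\ge c(1+|w|)^{\frac{1-d}2}e^{-\mu|w|}$ on all of $\R^d$. In both cases, (\ref{scale}) therefore gives $\Phi(t)\ge ce^{\mu b(t)}$ for large $t$. Hence $\Phi(t)\to\infty$ in case (ii). Finally,
\[
\frac{e^{\lambda t-\nu|y(t)|}}{\Phi(t)}\le Ce^{\lambda t-\nu a(t)}\,e^{-(\mu-\nu)b(t)}\to0,
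\]
because $b(t)$ is eventually bounded below and $\lambda t-\nu a(t)=-\frac12\nu(\mu-\nu)t+O(\ln t)$.
\end{proof}

Let $\cX$ be the space of Borel functions on $[0,\infty)\times\Gamma$ with finite norm
\[
\|F\|=\sup_{r\ge0,\ x\in\Gamma}e^{\lambda r}|F(r,x)| .
\]
Since $\alpha$ vanishes outside $\Gamma$, we can define a bilinear map on $\cX$ by
\[
Q(F,\tilde F)(r,x)=\int_0^\infty P_s\big[\alpha\,F(r+s,\cdot)\,\tilde F(r+s,\cdot)\big](x)\,ds .
\]
From $\alpha\le\|\alpha/\psi\|_\infty\,\psi$ we get $P_s\alpha\le\|\alpha/\psi\|_\infty\|\psi\|_\infty\,e^{\lambda_0s}$. The absolute value of the integrand is at most $\|F\|\,\|\tilde F\|\,e^{-2\lambda(r+s)}P_s\alpha(x)$. As $2\lambda>\lambda_0$, it follows that
\begin{equation}\label{bilinear}
\|Q(F,\tilde F)\|\le M\|F\|\,\|\tilde F\|,\qquad M=\frac{\|\alpha/\psi\|_\infty\|\psi\|_\infty}{2\lambda-\lambda_0}.
\end{equation}
In terms of $\Psi_k(r,x)=e^{-k\lambda_0r}G_k(x)$, the definition (\ref{Gk}) reads
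\begin{equation}\label{Psi}
\Psi_k=\sum_{i=1}^{k-1}\binom kiQ(\Psi_i,\Psi_{k-i}),\qquad k\ge2 .
\end{equation}
Since $\Psi_1\in\cX$, all the $\Psi_k$ belong to $\cX$. For a bounded Borel function $f$, define $T_tf\in\cX$ by
\[
T_tf(r,x)=\begin{cases}P_{t-r}f(x),&r\le t,\\0,&r>t.\end{cases}
\]
This is the mean contribution to $Z_t(f)$ of a particle that is at $x$ at time $r$.

\begin{lemma}\label{transfer}
Let $(q_k)$ be the powers or the falling factorials, let $f_t$ be bounded Borel functions, and let $\ell\in\R$. Suppose that, in $\cX$,
\[
T_tf_t\to\ell\,\Psi_1\qquad\text{and}\qquad T_t[q_k(f_t)]\to0\quad\text{for every }k\ge2
\]
as $t\to\infty$. Then $\E_xq_k(Z_t(f_t))\to\ell^kG_k(x)$ for every $k\ge1$, uniformly in $x\in\Gamma$.
\end{lemma}

\begin{proof}
Define $F_k^t\in\cX$ by $F^t_k(r,x)=\E_xq_k(Z_{t-r}(f_t))$ for $r\le t$ and $F_k^t(r,x)=0$ for $r>t$. Equation (\ref{duhamel}) at time $t-r$ becomes
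\[
F_k^t=T_t[q_k(f_t)]+\sum_{i=1}^{k-1}\binom kiQ(F^t_i,F^t_{k-i}).
\]
By assumption, $F_1^t\to\ell\Psi_1$. Since $Q$ is continuous, (\ref{Psi}) and induction on $k$ give $F_k^t\to\ell^k\Psi_k$ in $\cX$. Now set $r=0$.
\end{proof}

We apply this to the functions $\varphi_t=\chi_{U_{y(t)}}/\Phi(t)$ and $\psi_t=e^{-\lambda_0t}\psi$, for which $Z_t(\varphi_t)=n_t/\Phi(t)$ and $Z_t(\psi_t)=W_t$.

\begin{lemma}\label{tests}
(a) Both $T_t\varphi_t$ and $T_t\psi_t$ converge to $\Psi_1$ in $\cX$.

(b) Let $\ell_1,\ell_2\in\R$, and suppose that $\ell_1=0$ or $\Phi(t)\to\infty$. Then, for every $k\ge1$, uniformly in $x\in\Gamma$,
\[
\E_x\Big(\ell_1\frac{n_t}{\Phi(t)}+\ell_2W_t\Big)^k\to(\ell_1+\ell_2)^kG_k(x).
\]
\end{lemma}

\begin{proof}
(a) The function $T_t\psi_t$ equals $\Psi_1$ for $r\le t$ and vanishes for $r>t$, so
\[
\|T_t\psi_t-\Psi_1\|\le\|\psi\|_\infty e^{-(\lambda_0-\lambda)t}\to0 .
\]
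Lemma~\ref{linear} with $s=t-r$, followed by Lemma~\ref{window}, gives
\[
\|T_t\varphi_t-T_t\psi_t\|\le Ce^{\lambda t-\nu|y(t)|}/\Phi(t)\to0 .
\]

(b) Let $f_t=\ell_1\varphi_t+\ell_2\psi_t$. Then $\|f_t\|_\infty\to0$, and $T_tf_t\to(\ell_1+\ell_2)\Psi_1$ by (a). Since $T_t$ preserves positivity, for $k\ge2$ we have
\[
\|T_t[f_t^k]\|\le\|f_t\|_\infty^{k-1}\big(|\ell_1|\,\|T_t\varphi_t\|+|\ell_2|\,\|T_t\psi_t\|\big)\to0 .
\]
Thus Lemma~\ref{transfer} applies with $q_k(z)=z^k$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

In the assertions that concern a single starting point $x$, we take $\Gamma$ to contain $x$.

\subsection{Proof of Proposition~\ref{mart}}

Lemma~\ref{tests}(b) with $(\ell_1,\ell_2)=(0,1)$ gives $\E_xW_t^k\to G_k(x)$ for every $k$. The martingale $W_t$ is therefore bounded in every $L^k(\P_x)$. Hence it converges in each of these spaces, and $\E_xW_\infty^k=G_k(x)$.

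By (\ref{bilinear}) and (\ref{Psi}), the numbers $\sigma_k=\|\Psi_k\|/k!$ satisfy $\sigma_1\le\|\psi\|_\infty$ and $\sigma_k\le M\sum_{i=1}^{k-1}\sigma_i\sigma_{k-i}$ for $k\ge2$. Comparison with the recursion for the Catalan numbers $\frac1k\binom{2k-2}{k-1}\le4^{k-1}$ gives
\[
G_k(x)/k!\le\sigma_k\le(4M)^{k-1}\|\psi\|_\infty^k .
\]
Since $M$ does not depend on $\Gamma$, we may take $B=\max(1,4M)\|\psi\|_\infty$. \qed

\subsection{Proof of Theorem~\ref{main}(i)}

Take $f_t=\chi_{U_{y(t)}}=\Phi(t)\varphi_t$ and $q_k(z)=(z)_k$. Then $T_tf_t\to\kappa\Psi_1$ by Lemmas~\ref{window} and~\ref{tests}(a). Also $q_k(f_t)\equiv0$ for $k\ge2$, because $f_t$ takes only the values $0$ and $1$. Lemma~\ref{transfer} gives (\ref{fact}). By (\ref{stirling}),
\begin{equation}\label{ordinary}
\E_xn_t^k\to\sum_{j=1}^kS(k,j)\,\kappa^jG_j(x)
\end{equation}
uniformly on $\Gamma$. In particular, $\E_xn_t$ converges uniformly to $\kappa\psi(x)$, which is bounded away from zero on $\Gamma$. Dividing (\ref{ordinary}) by $(\E_xn_t)^k$, we obtain (\ref{front}).

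Conditioning on $W_\infty$ and using Proposition~\ref{mart}, we find $\E_x(N)_j=\E_x(\kappa W_\infty)^j=\kappa^jG_j(x)$. So the limit in (\ref{ordinary}) is $\E_xN^k$. Moreover, for small $\theta>0$,
\[
\E_xe^{\theta N}=\E_xe^{\kappa(e^\theta-1)W_\infty}\le\sum_{k\ge0}\big(\kappa(e^\theta-1)B\big)^k<\infty .
\]
Convergence of all moments implies convergence in distribution whenever the moment generating function of the limit is finite near zero \cite[Theorems 30.1 and 30.2]{Bil}. Hence $n_t\to N$ in distribution. Since $\E_xn_t\to\kappa\psi(x)$, we also have $\eta^x(t)\to N/(\kappa\psi(x))$ in distribution, and the $k$-th moment of this limit is the right-hand side of (\ref{front}). \qed

\subsection{Proof of Theorem~\ref{main}(ii)}

Here $\Phi(t)\to\infty$ by Lemma~\ref{window}. Lemma~\ref{tests}(b) with $(\ell_1,\ell_2)=(1,0)$ shows that $\E_xn_t^k/\Phi(t)^k\to G_k(x)$ uniformly on $\Gamma$. In particular, $\E_xn_t/\Phi(t)\to\psi(x)$ uniformly on $\Gamma$, and (\ref{inside}) follows.

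The same lemma with $(\ell_1,\ell_2)=(1,-1)$ and even $k$ shows that $n_t/\Phi(t)-W_t\to0$ in every $L^p(\P_x)$, $p<\infty$. By Proposition~\ref{mart}, $n_t/\Phi(t)\to W_\infty$ in $L^p(\P_x)$. Multiplying by $\Phi(t)/\E_xn_t\to1/\psi(x)$, we conclude that $\eta^x(t)\to W_\infty/\psi(x)$ in $L^p(\P_x)$. \qed

\end{document}
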